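\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cH{{\cal H}}
\def\Mpc{{\rm Mpc}}
\begin{document}
\title{SHARP CAUSALITY BOUNDS ON THE SIGNALS OF EARLY UNIVERSE PHASE TRANSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Review of Causal Sources and CMBR Correlations}

A phase transition leaves anisotropic stress in the plasma, and this stress
produces B-type polarization of the Cosmic Microwave Background Radiation
(CMBR). Causality is known to fix the slope of the resulting spectra on large
scales. Here we show that it also bounds their amplitude, and we find the
best constants for gravitational waves and for magnetic fields.

\subsection{The Transitions and Earlier Work}

With the standard thermal history, the comoving horizon $\eta$ has the
following sizes.
\vspace{2mm}

{\bf Electroweak phase transition (EWPT), $T\simeq100$ GeV:
$\eta<10^{-3}$ pc.}

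{\bf Quark-hadron phase transition (QHPT), down to $T\simeq100$ MeV:
$\eta<1$ pc.}

{\bf Neutrino decoupling, $T\simeq1$ MeV: $\eta<100$ pc.}
\vspace{2mm}

Kisslinger\cite{k1,k2} proposed that magnetic walls formed at the QHPT give
\begin{equation}\label{old}
 C_l^{BB}\simeq4.25\times10^{-8}\,l^2 .
\end{equation}
Durrer and Caprini\cite{dc} showed that a causal magnetic field averaged over
a length $\lambda$ falls as $\lambda^{-5/2}$, and estimated that EWPT fields
are invisible in the CMBR. Causal gravitational waves have the spectrum
${\cal P}_h\propto k^3$ at small $k$ (see \cite{cps}). Greene, Ireland,
Krnjaic and Tsai\cite{gikt} deduced that all early causal tensor sources give
the same BB spectrum, up to an amplitude $r_{\rm ect}$ defined by
\begin{equation}\label{rect}
 {\cal P}_h(k)=r_{\rm ect}A_s(k/k_{\rm ref})^3,\qquad
 A_s=2.1\times10^{-9},\quad k_{\rm ref}=0.01\ \Mpc^{-1}.
\end{equation}
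They compute $r_{\rm ect}$ model by model. The data give
$r_{\rm ect}<0.0077$, and a sensitivity of $1.1\times10^{-4}$ is
forecast\cite{zeb}. The closest attempt at a general quantitative bound that
we know is by Robinson and Wandelt\cite{rw}, who limited the turnover scale
of the density spectrum within one class of models.

\subsection{What Is Shown Here}

Take a causal source in the radiation era that ends at $\eta_*$, and whose
rms anisotropic stress is at most $\epsilon$ times the mean energy density.
We prove
\begin{equation}\label{main}
 \boxed{\ {\cal P}_h(k)\le\frac{64}{15\pi}\,\epsilon^2(k\eta_*)^3
 \quad\mbox{for all }k,\ }
\end{equation}
and that the constant cannot be lowered. For thin walls, whose rms stress is
large, we replace $\epsilon$ by a number fixed by their energy. We then bound
$C_l^{BB}$ at every multipole, also for sources that never end. This shows
that Eq.~(\ref{old}) cannot hold. Finally we find the largest possible energy
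and helicity spectra of a causal magnetic field at every wavenumber.

\subsection{Formalism}

\subsubsection{Sources}

The metric is $a^2[-d\eta^2+(\delta_{ij}+h_{ij})dx^idx^j]$, with $a=1$ at the
present time $\eta_0$. A prime denotes $d/d\eta$, and $\cH=a'/a$. The
background has density $\rho$ and pressure $p\le\rho/3$.

The traceless stress $\Pi_{ij}$ of the source is a homogeneous and isotropic
random field. It need not be Gaussian or parity symmetric. We say that a
field has {\it range} $2R$ if its equal-time correlation function is
continuous and vanishes at separations above $2R$. Points more than $2\eta$
apart have no common past after inflation, so a {\it causal} source has
$R(\eta)\le\eta$. Nothing is assumed about unequal-time correlations.

For a Fourier amplitude $X$ we define $\|X\|$ by
$\langle X({\bf k})\cdot X^*({\bf k}')\rangle
=(2\pi)^3\delta({\bf k}-{\bf k}')\|X\|^2$, summing over components. This rms
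norm obeys the triangle inequality. Subscripts $T$ and $V$ denote the parts
of helicity $\pm2$ and $\pm1$, and ${\cal P}_h=k^3\|h_T\|^2/2\pi^2$. Helicity
zero gives no B polarization in linear theory.

\subsubsection{Einstein and Boltzmann Equations}

The linearized Einstein equations are
\begin{equation}\label{ein}
 h_T''+2\cH h_T'+k^2h_T=6\cH^2\Pi_T/\rho,\qquad
 h_V''+2\cH h_V'=6\cH^2\Pi_V/\rho .
\end{equation}
All perturbations vanish initially. We make the common approximation of
leaving the stress of free-streaming photons and neutrinos out of
Eq.~(\ref{ein}).

Let $\vec T=(\Theta,Q,U)$ describe photons moving along ${\bf n}$, and let
$|\vec T|^2$ be the angular mean of $|\Theta|^2+|Q|^2+|U|^2$. For each
helicity $m=\pm1,\pm2$ the Boltzmann equation of Hu and White\cite{hw} reads
\begin{equation}\label{bol}
 \vec T'+(i{\bf k\cdot n}+\kappa)\vec T=
 \big(\kappa\,{\bf n\cdot v}-\tfrac12h'_{ij}n_in_j,\,0,\,0\big)
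 +\tfrac7{10}\kappa\,u\,(u,\vec T).
\end{equation}
Here $\kappa$ is the Thomson rate and ${\bf v}$ is the baryon velocity, which
is absent for $m=\pm2$. The unit vector $u=(y-\sqrt6\,y_E)/\sqrt7$ is built
from the normalized temperature and E-type quadrupoles $y$ and $y_E$. The
metric term is a multiple of $y$ of size $|h'|/\sqrt{30}$.

Put $\Psi=\sqrt{210}\,(u,\vec T)$. Up to a sign this is $10\sqrt6$ times the
polarization source $P^{(m)}$ of Ref.~\cite{hw}. With the optical depth
$\tau(\eta)=\int_\eta^{\eta_0}\kappa\,d\eta$ and $\chi=\eta_0-\eta$, the
line-of-sight solution given there is
\begin{equation}\label{los}
 C_l^{BB,T}=\frac2\pi\int_0^\infty k^2dk\,
 \Big\|\frac1{10}\int_0^{\eta_0}d\eta\,\kappa e^{-\tau}\Psi\,
 \beta_l(k\chi)\Big\|^2,
\end{equation}
where $\beta_l=[(l+2)j_{l-1}-(l-1)j_{l+1}]/[2(2l+1)]$.

\section{Stress From a Phase Transition}

Siegel\cite{sie} found the largest integral of a normalized scalar
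correlation function supported in a ball. This is now called Tur\'an's
problem\cite{kr}, and weighted scalar versions are treated in \cite{hv}. His
theorem, together with isotropy, gives the case $k=0$ of Result 1 below. We
use the factorization method of that literature, extended to fields with spin
and to all $k$. In cosmology, Turok\cite{tur} used a related representation
of causal correlators by functions of compact support.

\subsection{Spectra of Finite Range}

Take an isotropic field of spin 1 or 2 with range $2R$ and variance
$\sigma^2$. Restrict its spectral matrix to ${\bf k}=k\hat z$, where $k$ has
either sign. The matrix commutes with rotations about $\hat z$, so it is
diagonal in the spin component $m$, with entries $F_m(k)\ge0$. A rotation by
$\pi$ about $\hat x$ gives $F_m(-k)=F_{-m}(k)$. At $k=0$ the matrix commutes
with all rotations, so $F_m(0)$ is independent of $m$.

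Each $F_m$ is the Fourier transform of a function supported in $[-2R,2R]$.
Thus $k^2F_m/2\pi^2$ is entire of exponential type at most $2R$, and it is
nonnegative and integrable on the real axis. The Fej\'er--Riesz--Akhiezer
theorem\cite{boas} states that such a function equals $|g_m(k)|^2$ for real
$k$, with $g_m$ entire of type at most $R$. By the Paley--Wiener theorem,
$g_m$ is the transform of a square integrable function on $[-R,R]$. Expanding
that function in Legendre polynomials gives
\begin{equation}\label{rep}
 \frac{k^2F_m(k)}{2\pi^2}=|g_m(k)|^2,\qquad
 g_m(k)=\sqrt{\frac R\pi}\sum_{n\ge1}c_{mn}\sqrt{2n+1}\,j_n(kR).
\end{equation}
The term $n=0$ is absent because $g_m(0)=0$. From
$\int_{-\infty}^\infty j_nj_{n'}dx=\pi\delta_{nn'}/(2n+1)$ and
$j_1(x)\simeq x/3$ we get
\begin{equation}\label{norm}
 \sigma^2=\frac12\sum_{m,n}|c_{mn}|^2,\qquad
 F_m(0)=\frac{2\pi}3R^3|c_{m1}|^2 .
\end{equation}
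In particular $|c_{m1}|$ is the same for all $m$.

We also need two sum rules. Differentiate
$e^{ix\mu}=\sum i^n(2n+1)j_n(x)P_n(\mu)$ $s$ times in $\mu$, and integrate
the squared modulus against $(1-\mu^2)^s$. For $s=1,2$ this gives
\begin{align}
 \sum_n n(n+1)(2n+1)j_n^2(x)&=\tfrac23x^2,\label{s1}\\
 \sum_n(n-1)n(n+1)(n+2)(2n+1)j_n^2(x)&=\tfrac8{15}x^4.\label{s2}
\end{align}

\subsection{Bound From the RMS Stress}

{\bf Result 1. If $\Pi$ has range $2R$ and
$\langle\Pi_{ij}\Pi_{ij}\rangle\le\epsilon^2\rho^2$, then at every $k$}
\begin{equation}\label{stress}
 \|\Pi_T\|^2,\ \|\Pi_V\|^2\ \le\ \frac{8\pi}{15}\,\epsilon^2\rho^2R^3 .
\end{equation}

To prove this, fix $m=2$ or $m=1$ and write $c_n=c_{mn}$. The components
$\pm m$ contribute equally to Eq.~(\ref{norm}), and each of the other three
contributes at least $|c_1|^2/2$. Hence
\[
 \sum_n|c_n|^2/w_n\le\sigma^2,\qquad w_1=\tfrac25,\quad w_n=1\ \ (n\ge2).
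\]
Let $g_e$ and $g_o$ be the even and odd parts of $g_m$, and apply the
Cauchy--Schwarz inequality to each:
\[
 F_m(k)+F_{-m}(k)=\frac{4\pi^2}{k^2}\big(|g_e|^2+|g_o|^2\big)
 \le\frac{4\pi R\sigma^2}{k^2}\sum_{n\ge1}w_n(2n+1)j_n^2(kR).
\]
Since $w_n\le n(n+1)/5$, Eq.~(\ref{s1}) bounds the sum by $2k^2R^2/15$. This
is Eq.~(\ref{stress}).

\subsection{Thin Walls: Bound From the Energy}

Suppose that the source has energy density $e$ and obeys the dominant energy
condition, as classical gauge fields do. Let $\langle e\rangle\le\Omega\rho$.
Suppose also that the average of $e$ over a ball of radius $2R$ never exceeds
$\Delta\rho$.
\vspace{2mm}

{\bf Result 2. If such a source has range $2R$, then whatever its rms stress,
Eq.~(\ref{stress}) holds with}
\begin{equation}\label{eps}
 \epsilon^2=\tfrac{160}3\,\Omega\Delta .
\end{equation}

The eigenvalues of the spatial stress lie in $[-e,e]$. The convex function
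$\Pi_{ij}\Pi_{ij}$ is largest at a corner such as $(e,e,-e)$, where it equals
$8e^2/3$. Therefore
\[
 \|\Pi\|^2\le\int_{r\le2R}d^3r\,|\langle\Pi_{ij}(0)\Pi_{ij}({\bf r})\rangle|
 \le\frac83\Big\langle e(0)\int_{r\le2R}d^3r\,e({\bf r})\Big\rangle
 \le\frac{256\pi}9\,\Omega\Delta\rho^2R^3,
\]
which proves the result.

For conformal matter $\Delta$ is itself bounded. If the total stress tensor
is traceless and conserved on the background, then $a^4$ times the total
energy density obeys the flat-space continuity equation. By the dominant
energy condition its flux does not exceed its density. The energy in a ball
of radius $2\eta$ is then at most the initial energy in the concentric ball
of radius $3\eta$. A uniform initial state thus gives $\Delta=27/8$ when
$R=\eta$.

A real transition is not conformal. In the numerical estimates we therefore
allow the much larger value $\Delta=27$. Such an overdensity, over a ball of
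twice the horizon radius, is already far outside the domain of
Eq.~(\ref{ein}). With $\Omega\le1$ it gives
\begin{equation}\label{worst}
 \epsilon^2\le1440 .
\end{equation}

\section{QHPT, Magnetic Walls, and Bounds on CMBR Correlations}

Let Eq.~(\ref{stress}) hold at each time, with $\epsilon(\eta)$ taken from
Result 1 or Result 2. The history of the source enters the tensor bounds
through the single number
\begin{equation}\label{A}
 A=6\sqrt{\frac{8\pi}{15}}\int\epsilon\,R^{3/2}\,d\ln a .
\end{equation}

\subsection{Metric Fluctuations}

{\bf Result 3. At all $k$ and $\eta$,}
\begin{equation}\label{h}
 \|h_T\|\le A,\qquad\|h_T'\|\le2A\cH .
\end{equation}
{\bf For sources that end in the radiation era the first bound is optimal.}
\vspace{2mm}

Let a dot denote $d/d\ln a$. Put $q=k/\cH$ and $\delta=(1-3p/\rho)/2\ge0$.
Eq.~(\ref{ein}) becomes
\[
 \ddot h_T+(1+\delta)\dot h_T+q^2h_T=6\Pi_T/\rho,\qquad\dot q=(1-\delta)q .
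\]
Let $\Gamma$ be the homogeneous solution with $\Gamma=0$ and $\dot\Gamma=1$
at the source time, so that $h_T=6\int\Gamma\,(\Pi_T/\rho)\,d\ln a$. By the
triangle inequality it is enough to show $|\Gamma|\le1$ and
$|\dot\Gamma|\le2$.

Until $\dot\Gamma$ first vanishes we have $\Gamma\ge0$ and
$\ddot\Gamma\le-\dot\Gamma$, so $\Gamma\le1$. Afterwards $|\Gamma|\le1$
still holds, because $\Gamma^2+\Gamma'^2/k^2$ never increases.

Next put $s=\dot\Gamma+\Gamma$, $z=q\Gamma$ and $L=s^2+z^2$. Then
\[
 \dot s=-\delta\,\dot\Gamma-qz,\qquad\dot z=qs-\delta\,z,\qquad
 \dot L=-2\delta\,(L-\Gamma s).
\]
Initially $L=1$. Since $|\Gamma s|\le\sqrt L$, we have $\dot L\le0$ whenever
$L\ge1$. So $|s|\le1$ and $|\dot\Gamma|\le2$, which proves Eq.~(\ref{h}).

To see that the bound is reached, take Poisson points ${\bf x}_\alpha$ of
density $\nu$. Attach to them independent, randomly oriented traceless
tensors $Q^\alpha_{ij}$ of unit norm, and set
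\begin{equation}\label{ext}
 \Pi_{ij}({\bf x},\eta)=\frac{\epsilon\rho}{\sqrt{4\pi\nu R^3/3}}
 \sum_\alpha Q^\alpha_{ij}\,\theta\big(R(\eta)-|{\bf x}-{\bf x}_\alpha|\big).
\end{equation}
This field has range $2R$ and variance $\epsilon^2\rho^2$. Two of the five
components of $Q^\alpha$ have helicity $\pm2$. The unequal-time spectrum of
$\Pi_T/\rho$ is therefore the product of the values of
$\sqrt{8\pi/15}\,\epsilon R^{3/2}\,3j_1(kR)/(kR)$ at the two times. In the
radiation era a source at $\eta_s$ has
$\Gamma=\eta_s\sin k(\eta-\eta_s)/(k\eta)$, which tends to 1 for
$\eta_*\ll\eta\ll1/k$. In this limit $\|h_T\|\to A$. The same example shows
that Result 1 is optimal.

Energy and momentum conservation do not exclude this source. For a given
$\Pi$ they determine the density and velocity of the plasma, which responds
with sound waves.

Now put $R=\eta$ and $a\propto\eta$, with $\epsilon$ constant up to $\eta_*$
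and zero afterwards. Then $A^2=(128\pi/15)\epsilon^2\eta_*^3$, which gives
Eq.~(\ref{main}). In terms of Eq.~(\ref{rect}),
\begin{equation}\label{rmax}
 \max r_{\rm ect}=\frac{64}{15\pi}\,
 \frac{\epsilon^2(k_{\rm ref}\eta_*)^3}{A_s}
 \simeq647\,\epsilon^2\Big(\frac{\eta_*}{\Mpc}\Big)^3 .
\end{equation}
The BB spectrum of an early source is $r_{\rm ect}$ times a fixed
template\cite{gikt}, so this is also the optimal ceiling on that spectrum.
If the equation of state softens but $p\ge0$, then $\cH\le2/\eta$, and the
upper bound grows by at most a factor 4.

\subsection{BB Correlations From Tensor Modes}

The template does not apply to a source that persists, such as a frozen-in
magnetic field. We therefore bound $C_l^{BB}$ directly. Define
\[
 \bar\cH=\sup_\eta\cH e^{-\tau/8},\qquad
 \bar\chi^{-1/2}=\frac78\int_0^{\eta_0}d\eta\,\kappa e^{-7\tau/8}\chi^{-1/2}.
\]
These are close to the expansion rate at last scattering and the distance to
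it.
\vspace{2mm}

{\bf Result 4. For every source history, every ionization history and every
$l\ge2$,}
\begin{equation}\label{cl}
 C_l^{BB,T}\le\frac{4(2l^2+2l+11)}{(2l-1)(2l+1)(2l+3)}\,
 \frac{A^2\bar\cH^2}{\bar\chi}\le\frac{2A^2\bar\cH^2}{l\,\bar\chi}.
\end{equation}

Integrate Eq.~(\ref{bol}) along the ray and project on $u$. This gives the
known integral equation for the polarization source\cite{pw},
\begin{equation}\label{vol}
 \Psi(\eta)=\int_0^\eta d\eta_1\,e^{\tau-\tau_1}
 \Big[-h_T'(\eta_1)K(x)+\tfrac7{10}\kappa(\eta_1)J(x)\Psi(\eta_1)\Big],
\end{equation}
with $x=k(\eta-\eta_1)$ and $\tau_1=\tau(\eta_1)\ge\tau$. Writing
$\mu=\hat{\bf k}\cdot{\bf n}$, the kernels are $J(x)=(u,e^{-ix\mu}u)$, so
that $|J|\le1$, and
\[
 K(x)=(y,e^{-ix\mu}y)=\frac{15}{16}\int_{-1}^1d\mu\,(1-\mu^2)^2e^{-ix\mu}.
\]
Parseval's identity gives $\int_0^\infty K^2dx=5\pi/7$ and
$\int_0^\infty x^2K^2dx=15\pi/7$. Carlson's inequality on the half line,
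$(\int|K|)^4\le\pi^2\int K^2\int x^2K^2$, then gives
$\int_0^\infty|K|dx<7/2$.

By Result 3, $\|h_T'(\eta_1)\|\le2A\bar\cH e^{\tau_1/8}$. Also
$e^{\tau-\tau_1}e^{\tau_1/8}\le e^{\tau/8}$. So the first term of
Eq.~(\ref{vol}) has norm at most $7A\bar\cH e^{\tau/8}/k$. Each iteration of
the second term multiplies this bound by $4/5$, because
\[
 \frac7{10}\int_\tau^\infty d\tau_1\,e^{\tau-\tau_1}e^{\tau_1/8}
 =\frac45\,e^{\tau/8}.
\]
Summing the series, we obtain
\begin{equation}\label{psi}
 \|\Psi\|\le35A\bar\cH\,e^{\tau/8}/k .
\end{equation}

Insert this in Eq.~(\ref{los}), and use the triangle inequality in $L^2(dk)$:
\[
 C_l^{BB,T}\le\frac2\pi\Big(\frac72A\bar\cH\Big)^2
 \Big(\frac87\Big)^2\frac1{\bar\chi}\int_0^\infty\beta_l^2(x)\,dx .
\]
The functions $j_{l-1}$ and $j_{l+1}$ are orthogonal on the half line, so
\[
 \int_0^\infty\beta_l^2dx=\frac{\pi}{8(2l+1)^2}
 \Big[\frac{(l+2)^2}{2l-1}+\frac{(l-1)^2}{2l+3}\Big]
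 =\frac\pi8\,\frac{2l^2+2l+11}{(2l-1)(2l+1)(2l+3)} .
\]
This proves the first inequality in Eq.~(\ref{cl}). The second is equivalent
to $4l^3+8l^2-24l-3\ge0$, which holds for $l\ge2$.

In Ref.~\cite{k1} the seed is imprinted directly on the photons. A seed
$\vec T_*$ of helicity $\pm2$, placed at optical depth $\tau_*$, adds to
Eq.~(\ref{vol}) a term of size at most
$\sqrt{210}\,|\vec T_*|e^{\tau-\tau_*}$. The same iteration bounds its effect
on $\Psi$ by $5\sqrt{210}\,|\vec T_*|e^{(\tau-\tau_*)/8}$. At the QHPT
$\tau_*>10^{10}$, so such a seed is erased.

\subsection{BB Correlations From Vector Modes}

A magnetic field also drives vorticity. Let the source pass its force
$f_i=-ik_j\Pi_{V,ij}$ to the charged fluid, as in magnetohydrodynamics:
\[
 {\bf v}'+\cH{\bf v}=\kappa({\bf v}_\gamma-{\bf v})/r_b+{\bf f}/\rho_b,
 \qquad r_b=3\rho_b/4\rho_\gamma\propto a .
\]
Here ${\bf n\cdot v}_\gamma$ is the dipole part of $\vec T$, and we call the
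remainder $\vec T_\perp$. Put
$\phi=|{\bf f}|/4\rho_\gamma=k|\Pi_V|/(4\sqrt2\rho_\gamma)$.
\vspace{2mm}

{\bf Result 5. The vector modes with $k\le k_{\max}$ satisfy}
\begin{equation}\label{vec}
 \sum_l\frac{2l+1}{4\pi}C_l^{BB,V}\le\frac{k_{\max}^3}{6\pi^2}
 \sup_{k\le k_{\max}}\Big[\sqrt3\int\|\phi\|d\eta+
 \Big(\int\frac{27\|\phi\|^2+\|h_V'\|^2}{18\kappa}d\eta\Big)^{1/2}\Big]^2 .
\end{equation}

Let $Z^2=|\vec T|^2+r_b|{\bf v}|^2/3$. Streaming conserves $Z$, and expansion
lowers it. Scattering damps $\vec T_\perp$ at a rate of at least
$3\kappa/10$. Hence
\[
 \tfrac12(Z^2)'\le-\frac\kappa3|{\bf v}-{\bf v}_\gamma|^2
 -\frac{3\kappa}{10}|\vec T_\perp|^2+\phi|{\bf v}|
 +\frac{|h_V'||\vec T_\perp|}{\sqrt{30}} .
\]
Use $|{\bf v}|\le\sqrt3Z+|{\bf v}-{\bf v}_\gamma|$ and complete both squares:
\[
 (Z^2)'\le2\sqrt3\,\phi Z+D,\qquad D=(27\phi^2+|h_V'|^2)/18\kappa .
\]
The function $\sqrt3\int\phi+(\int D)^{1/2}$ obeys the reverse inequality, so
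it bounds $Z$. The B polarization is an orthogonal part of $\vec T$, and
$|\vec T|\le Z$. Taking rms norms and integrating over ${\bf k}$ gives
Eq.~(\ref{vec}).

The right side is controlled by Eqs.~(\ref{ein}) and (\ref{stress}). We take
$k_{\max}=10\ \Mpc^{-1}$, far beyond the Silk damping scale, and as usual
discard vector modes above it.

\subsection{Application to the QHPT}

The standard cosmology has $\bar\cH<0.005\ \Mpc^{-1}$ and
$\bar\chi\simeq1.3\times10^4\ \Mpc$. Result 4 then reads
\begin{equation}\label{num}
 C_l^{BB,T}\le4\times10^{-9}\,(A^2/\Mpc^3)/l .
\end{equation}
For a source that has ended by $\eta_*=1$ pc, even the extreme value
(\ref{worst}) gives
\begin{equation}\label{qcd}
 r_{\rm ect}<10^{-12},\qquad C_l^{BB,T}<2\times10^{-22}/l .
\end{equation}
The first number is almost ten orders of magnitude below the observational
limit. At $l=1000$ the second is $2\times10^{-25}$, while lensing gives about
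$10^{-19}$ and Eq.~(\ref{old}) gives $4\times10^{-2}$.

If sound waves or turbulence keep the source active until neutrino
decoupling, then $r_{\rm ect}<10^{-6}$. This is still a hundred times below
the forecast sensitivity. With Eq.~(\ref{worst}), our ceiling is stronger
than the limit of Ref.~\cite{zeb} for all $\eta_*<2$ kpc.

For the vector modes we use $\rho_\gamma\simeq0.6\rho$ and
$\kappa\gtrsim10^5\,\Mpc/\eta^2$ in the radiation era. Eq.~(\ref{ein}) gives
$\|h_V'\|\le6\eta^{-2}\int^\eta d\eta\,\|\Pi_V\|/\rho$. For $\eta_*=1$ pc each
of the two terms in the bracket of Eq.~(\ref{vec}) is then at most about
$2.6\times10^{-15}\epsilon\ \Mpc^{3/2}$. The variance summed over all $l$ is
below $10^{-27}\epsilon^2$.

\subsection{Magnetic Walls That Never Decay}

The wall of Refs.~\cite{k1,k2} has the profile
$B_We^{-b^2(x^2+y^2)-M_n^2z^2}$, with $B_W=10^{17}$ G, $M_n^{-1}=0.2$ fm and
$b^{-1}\ge1$ km. Allow as many as one wall in every cubic cell of side
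$b^{-1}$. At 150 MeV, $\rho\gtrsim6\times10^{35}$ erg/cm$^3$, so their energy
fraction is
\[
 \Omega_W=\frac{B_W^2}{8\pi\rho}\Big(\frac\pi2\Big)^{3/2}\frac b{M_n}
 <3\times10^{-22}.
\]

Suppose this energy survives until today, redshifting as radiation. Let $R$
be a fixed comoving length, larger than a cell diagonal, such that the stress
always has range $2R$ and the energy of each wall stays within $R$ of its
center. A ball of radius $2R$ receives energy only from cells inside the
concentric ball of radius $4R$. So $\Delta\le8\Omega_W$, and Result 2 gives
$\epsilon^2<4\times10^{-41}$. There are fewer than 30 e-folds in
Eq.~(\ref{A}), and Eq.~(\ref{num}) becomes
\begin{equation}\label{wall}
 C_l^{BB,T}<10^{-44}\,(R/\Mpc)^3/l .
\end{equation}
Since $\kappa\gtrsim5\times10^{-9}\ \Mpc^{-1}$ at all times, Eq.~(\ref{vec})
limits the total vector variance to $10^{-25}(R/\Mpc)^3$. The walls are
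unobservable even for $R=1$ Mpc, a million times the horizon at their birth.

\section{Electroweak Phase Transition and Magnetic Seeds}

Ref.~\cite{k1} also asks whether the EWPT can seed galactic magnetic fields.
The $k^4$ law for the spectrum of a causal field is known\cite{dc}, and its
coefficient has been estimated dimensionally\cite{cd}. We now determine the
exact upper envelope.

Let ${\bf B}$ be homogeneous, isotropic and divergence free, with range $2R$.
Write $B^2=\langle|{\bf B}|^2\rangle=\int_0^\infty(E_++E_-)dk$, where $E_\pm$
are the spectra of the two helicities. With $x=kR$ define
\[
 S_e=\tfrac12[1+j_0(2x)]-j_0^2(x),\qquad
 S_o=\tfrac12[1-j_0(2x)]-3j_1^2(x).
\]

{\bf Result 6. At every $k>0$,}
\begin{align}
 E_\pm&\le(R/\pi)\,B^2\,(S_e+S_o),\nonumber\\
 E_++E_-&\le(2R/\pi)\,B^2\max(S_e,S_o),\label{env}\\
 |E_+-E_-|&\le(2R/\pi)\,B^2\sqrt{S_eS_o}.\nonumber
\end{align}
{\bf For each $k$, each bound is attained by some such field.}
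\vspace{2mm}

Apply Eq.~(\ref{rep}) with spin 1. Since $\nabla\cdot{\bf B}=0$, $F_0$
vanishes identically. Eq.~(\ref{norm}) then forces $c_{m1}=0$ for every $m$.
Writing $g=g_1$ and $c_n=c_{1n}$, we have
\[
 E_\pm(k)=|g_e(k)\pm g_o(k)|^2,\qquad\sum_{n\ge2}|c_n|^2=B^2 .
\]
The standard sums $\sum(2n+1)j_n^2=1$ and $\sum(-1)^n(2n+1)j_n^2=j_0(2x)$
show that $S_e$ and $S_o$ are the sums of $(2n+1)j_n^2$ over even and odd
$n\ge2$. Let $B_e^2$ and $B_o^2$ be the corresponding parts of
$\sum|c_n|^2$. By Cauchy--Schwarz,
\[
 |g_e|^2\le(R/\pi)S_eB_e^2,\qquad|g_o|^2\le(R/\pi)S_oB_o^2,
\]
and both equalities can hold at a given $k$, with any phases. Maximizing over
$B_e^2+B_o^2=B^2$ gives Eq.~(\ref{env}).

It remains to show that every square summable sequence $(c_n)_{n\ge2}$ comes
from a field. The function $g$ has a double zero at the origin. So
$g(z)\overline{g(\bar z)}=z^4[\varphi_e(z^2)+z\varphi_o(z^2)]$, with
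$\varphi_e$ and $\varphi_o$ entire. Set
\[
 P_{ij}({\bf k})=2\pi^2\big[(k^2\delta_{ij}-k_ik_j)\varphi_e(k^2)
 +i\epsilon_{inj}k_n\,k^2\varphi_o(k^2)\big].
\]
This matrix is transverse and integrable, and its helicity eigenvalues are
$2\pi^2|g(\pm k)|^2/k^2\ge0$. It is therefore the spectrum of a divergence
free Gaussian field. It is entire in ${\bf k}$. It is bounded by a polynomial
times $e^{2R|{\rm Im}\,{\bf k}|}$, because
$|{\rm Im}\sqrt{{\bf k\cdot k}}|\le|{\rm Im}\,{\bf k}|$. By the Paley--Wiener
theorem the field has range $2R$. This completes the proof.

Eq.~(\ref{s2}) gives $S_e+S_o\le x^4/45$. For the smoothed field
$B_\lambda^2=\int(E_++E_-)e^{-k^2\lambda^2}dk$ it follows that, for all $k$
and $\lambda$,
\begin{equation}\label{bl}
 E_++E_-\le\frac2{45\pi}B^2R^5k^4,\qquad
 B_\lambda^2\le\frac{B^2}{60\sqrt\pi}\Big(\frac R\lambda\Big)^5 .
\end{equation}
Both constants are optimal. They are approached at small $k$ and large
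$\lambda$ when only $c_2$ is nonzero. That is the spectrum of randomly placed
balls of radius $R$, each carrying the field
${\bf m}_\alpha\times({\bf x}-{\bf x}_\alpha)$ with a random axis
${\bf m}_\alpha$.

At the EWPT $R<10^{-3}$ pc. Even a comoving field $B=3\,\mu$G, with about the
energy density of the photons, has $B_\lambda<3\times10^{-27}$ G at
$\lambda=0.1$ Mpc. Turbulence may later increase $R$. Eqs.~(\ref{env}) and
(\ref{bl}) then hold with the later values of $R$ and $B$.

\section{Conclusions}

\hspace{5mm}{\bf A causal source ending at $\eta_*$ in the radiation era
obeys ${\cal P}_h\le(64/15\pi)\epsilon^2(k\eta_*)^3$, and the constant is
optimal.}
\vspace{2mm}

{\bf Sources that end with the QHPT or earlier have $r_{\rm ect}<10^{-12}$
and tensor correlations $C_l^{BB}<2\times10^{-22}/l$.}
\vspace{2mm}

{\bf The proposed magnetic walls cannot give Eq.~(\ref{old}), even if they
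survive until today.}
\vspace{2mm}

{\bf The largest energy and helicity spectra of a causal magnetic seed are
given exactly, at every wavenumber, by Eq.~(\ref{env}).}
\vspace{3mm}

The CMBR bounds hold within the linear equations (\ref{ein}) and (\ref{bol}),
with vector modes cut off at $k_{\max}$. They do not cover nonlinear gravity,
or the conversion of existing E polarization by lensing or Faraday rotation.
The constants in Results 2, 4 and 5 are not claimed to be optimal.

\end{document}
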